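\documentclass[reqno,twoside,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}

\title[Traces on level sets]{Traces of Sobolev functions on level sets in Wiener space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a nondegenerate Sobolev function on a Banach space with a Gaussian measure. Celada and Lunardi proved that the Sobolev functions on $\{G<0\}$ have traces on $\{G=0\}$ and satisfy an integration by parts formula with respect to the Hausdorff--Gauss measure. The core of their work is a continuity theorem for integrals over the level sets of $G$. We give a short proof of these results under the same assumptions. It starts from the divergence theorem for multiples of the gradient of $G$, which holds at every level, critical or not, and passes from finite to infinite dimensions by monotone convergence.
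\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\mu$ is a centered nondegenerate Gaussian measure on a separable Banach space $X$, and $H$ is its Cameron--Martin space. The symbols $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $H$, $D$ is the gradient along $H$, and $\di$ is the Gaussian divergence. We are given a function $G:X\to\R$ such that
\begin{enumerate}
\item $G\in W^{2,q}(X,\mu)$ for all $q>1$;
\item for some $\delta>0$, $1/|DG|\in L^q(\{|G|<\delta\},\mu)$ for all $q>1$.
\end{enumerate}
We put $\cO=\{G<0\}$, $\Sigma_\xi=\{G=\xi\}$, $\Sigma=\Sigma_0$ and $\nu=DG/|DG|$. Surface integrals are taken with respect to the Hausdorff--Gauss measure $\rho$ of Feyel and de La Pradelle \cite{FP}, and the Sobolev functions in them, $G$ included, are represented by quasicontinuous versions.

In this setting Celada and Lunardi \cite{CL} proved that for $\varphi\in W^{1,p}(X,\mu)$, $p>1$, the function
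\begin{equation}\label{intro:q}
q_\varphi(\xi)=\int_{\Sigma_\xi}\frac{\varphi}{|DG|}\,d\rho,\qquad -\delta<\xi<\delta,
\end{equation}
is finite and continuous, and is a density of the image of $\varphi\mu$ under $G$. From this they derived a bounded trace operator
\begin{equation}\label{intro:tr}
\Tr:W^{1,p}(\cO,\mu)\to L^q(\Sigma,\rho),\qquad 1\le q<p,
\end{equation}
and the integration by parts formula
\begin{equation}\label{intro:parts}
\int_{\cO}(\partial_h\varphi-\hat h\varphi)\,d\mu=\int_\Sigma \Tr\varphi\,\langle h,\nu\rangle\,d\rho,
\qquad \varphi\in W^{1,p}(\cO,\mu),\ h\in H.
\end{equation}
Our purpose is to prove these three results in a simpler way; they are Theorems \ref{thm:cont} and \ref{thm:trace} below.

The difficulty is to reach \emph{every} level $\xi$. The proof in \cite{CL}, which expands an argument of Feyel \cite{Feyel}, starts from the infinite dimensional coarea formula, which identifies $q_\varphi$ at almost every level. The measure $\rho$ is the supremum of measures $\rho^F$ built on the sections parallel to finite dimensional subspaces $F\subset H$, and the remaining levels are reached by comparing $\rho/|DG|$ with $\rho^F/|P_FDG|$, where $P_F$ is the orthogonal projection onto $F$. Assumption (2) gives no lower bound for $|P_FDG|$. The comparison is therefore combined with an approximation by functions vanishing where $P_FDG$ is small, with Feyel's theorem on sections of quasicontinuous functions, and with the finite dimensional theory of traces and Lebesgue points.

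We multiply by the gradient instead of dividing by it. The starting point is the identity
\begin{equation}\label{intro:key}
\int_{\Sigma_\xi}\varphi\,|DG|\,d\rho=\int_{\{G<\xi\}}\di(\varphi\,DG)\,d\mu ,
\end{equation}
which we prove for every $\xi\in\R$ under assumption (1) alone. In finite dimensions it follows from the classical Gauss--Green formula, because the field $\varphi\,DG$ vanishes wherever the level set may be singular. It can thus be applied on almost every section, however degenerate $G$ is there. The resulting measures $|P_FDG|\,\rho^F$ increase with $F$, and monotone convergence gives \eqref{intro:key}. Only then do we divide by $|DG|^2$, using (2). This writes $q_\varphi(\xi)$ as a volume integral over $\{G<\xi\}$, which is plainly continuous in $\xi$.

The coarea formula, the comparison of measures and the three tools just listed are not needed. Besides standard Sobolev calculus, we use the Gauss--Green formula for $C^1$ hypersurfaces, Morrey's embedding, and two basic properties of $\rho$: the measures $\rho^F$ increase with $F$, and sets of zero capacity are negligible. Both properties are also taken from the literature in \cite{CL}, and without them \eqref{intro:q} would have no meaning.

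Several ingredients come from earlier work. Identity \eqref{intro:key}, at a nondegenerate level and with $|\varphi|^q$ in place of $\varphi$, appears in \cite[Prop.~4.1]{CL} as a consequence of the continuity theorem; what is new here is its direct proof, which allows the order of the argument to be reversed. The idea of using a Gauss--Green formula on sections and letting $F$ grow is that of Hino \cite{Hino}, see also \cite{AMP}. Those papers treat all sets of finite perimeter by means of De Giorgi's structure theorem, and their formulae live on a measure theoretic boundary rather than on a prescribed level set. A formula similar to \eqref{intro:key}, for the perimeter of $\{G<\xi\}$, is in \cite{CLMN}. Writing a density as the integral of a divergence (Lemma \ref{lem:density}) is a classical device of the Malliavin calculus, see \cite[Prop.~2.1.1]{Nualart} and \cite[Lemma 3.2]{DLT}. In \cite{AM,DLT,BM} surface measures are \emph{constructed} from such densities, so that their identification with $\rho$ is a separate question. Finally, we obtain the trace estimate by integrating $|\varphi|^q$ by parts, as in \cite{DPL,CL}.

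Section \ref{sec:prel} fixes the notation, Section \ref{sec:cont} contains \eqref{intro:key} and the continuity theorem, and Section \ref{sec:traces} deals with traces, including sufficient conditions for $q=p$ in \eqref{intro:tr}. Section \ref{sec:ex} gives two examples. We do not revisit the description of the trace space of a halfspace in \cite[\S5]{CL}. References to \cite{CL} follow its arXiv version.

\section{Notation and preliminaries}\label{sec:prel}

For $E=\R$ or $E=H$, the space $W^{k,p}(X,\mu;E)$ is the completion of the smooth cylindrical $E$-valued functions in the Sobolev norm $\|\cdot\|_{k,p}$. We omit $E$ when $E=\R$, and we write $W^{k,\infty-}=\bigcap_{p>1}W^{k,p}$. For $h\in H$ we set $\partial_hf=\langle Df,h\rangle$, and $\hat h$ is the measurable linear functional associated with $h$. Second derivatives are measured in the Hilbert--Schmidt norm.

The following facts are in \cite[Ch.~5]{Boga}. Lipschitz functions belong to $W^{1,\infty-}(X,\mu)$, the product and chain rules hold, and $Df=0$ a.e.\ on each level set of a Sobolev function $f$. For $p>1$ the divergence is bounded from $W^{1,p}(X,\mu;H)$ to $L^p(X,\mu)$, and
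\begin{equation}\label{adj}
\int_X\langle Df,\Phi\rangle\,d\mu=-\int_Xf\di\Phi\,d\mu,\qquad f\in W^{1,p'}(X,\mu),\ \Phi\in W^{1,p}(X,\mu;H).
\end{equation}
Moreover $\di(f\Phi)=f\di\Phi+\langle Df,\Phi\rangle$ and $\di h=-\hat h$. We write $LG=\di DG$.

\subsection{Surface measures}

Let $F\subset H$ be a subspace with orthonormal basis $f_1,\dots,f_m$, through which we identify it with $\R^m$. Let $\gamma$ be the standard Gaussian measure on $F$, and put
$$\theta^F(dz)=(2\pi)^{-m/2}e^{-|z|^2/2}\,\mathcal S^{m-1}(dz),$$
where $\mathcal S^{m-1}$ is the spherical Hausdorff measure. On $C^1$ hypersurfaces $\mathcal S^{m-1}$ is the usual area \cite[3.2.26]{Federer}. Under $\mu$, the variables $z=\sum_i\hat f_i(x)f_i$ and $y=x-z$ are independent, and $z$ has law $\gamma$. Let $\mu_F$ be the law of $y$. The Borel measure $\rho^F$ on $X$ is given by
\begin{equation}\label{rhoF}
\int_Xu\,d\rho^F=\int_X\int_Fu(y+z)\,\theta^F(dz)\,\mu_F(dy),\qquad u\ge0\ \text{Borel}.
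\end{equation}
It is well defined, and
\begin{equation}\label{mono}
F\subset F'\quad\Longrightarrow\quad\rho^F\le\rho^{F'};
\end{equation}
see \cite[Props.~3 and 6]{FP}, \cite[Prop.~3.2]{Feyel}, \cite[Lemma 3.1]{AMP}.

Call a family $\cF$ of finite dimensional subspaces of $H$ \emph{admissible} if it is directed by inclusion and its union is dense in $H$. By \eqref{mono}, $\rho_\cF:=\sup_{F\in\cF}\rho^F$ is then a Borel measure, and
\begin{equation}\label{sup}
\int_Xu\,d\rho_\cF=\sup_{F\in\cF}\int_Xu\,d\rho^F,\qquad u\ge0\ \text{Borel}.
\end{equation}
The Hausdorff--Gauss measure $\rho$ corresponds to the family of all finite dimensional subspaces. The variants of \cite{Hino,AMP}, called $\rho_{\mathcal V}$ and $\rho_1$ in \cite{CL}, correspond to smaller admissible families.

\subsection{Precise versions}

For $p>1$, the capacity $C_{1,p}(U)$ of an open set $U$ is the infimum of $\|u\|_{1,p}$ over the functions $u$ with $u\ge1$ a.e.\ in $U$. For any set $A$, $C_{1,p}(A)$ is the infimum of the capacities of its open neighborhoods. The capacity is countably subadditive and nondecreasing in $p$. By Meyer's inequalities it is equivalent to the one defined through the Ornstein--Uhlenbeck operator. We use \cite[Thm.~9]{FP}:
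\begin{equation}\label{polar}
C_{1,p}(A)=0\ \text{ for some }p>1\quad\Longrightarrow\quad A\text{ is $\rho$-negligible}.
\end{equation}

A function is $C_{1,p}$-quasicontinuous if it becomes continuous after an open set of arbitrarily small capacity is removed from $X$. We call a Borel function with values in $\R$ or $H$ \emph{precise} if it is $C_{1,p}$-quasicontinuous for some $p>1$. This class includes the precise versions of \cite{CL}, and a continuous function of finitely many precise functions is precise. The next lemma is standard (cf.\ \cite[Thm.~5.9.6]{Boga}); we recall its proof to cover vector fields.

\begin{Lemma}\label{lem:precise}
Let $p>1$. Every $f\in W^{1,p}(X,\mu;E)$ has a precise version. If $f$ is precise and $f_n$ are smooth cylindrical functions converging to $f$ in $W^{1,p}(X,\mu;E)$, then a subsequence converges to $f$ $\rho$-a.e. In particular, two precise versions of $f$ agree $\rho$-a.e.
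\end{Lemma}

\begin{proof}
By the definition of capacity, $C_{1,r}(\{|u|>t\})\le\|u\|_{1,r}/t$ for every $C_{1,r}$-quasicontinuous $u\in W^{1,r}(X,\mu)$. We may assume $\|f_n-f\|_{1,p}\le4^{-n}$, and we take $t=2^{-n}$. The choice $u=|f_{n+1}-f_n|$ shows that $(f_n)$ converges uniformly outside open sets of arbitrarily small capacity. Its limit, set equal to $0$ where it does not exist, is a precise version. If $f$ is $C_{1,r}$-quasicontinuous, where we may take $r\le p$, the choice $u=|f_n-f|$ shows that $f_n\to f$ outside a set of zero $C_{1,r}$-capacity. Now use \eqref{polar}.
\end{proof}

\subsection{Sobolev spaces on sublevel sets}

Let $G\in W^{2,\infty-}(X,\mu)$ and $p>1$. As in \cite{CL}, $W^{1,p}(\cO,\mu)$ is the domain, with the graph norm, of the closure in $L^p(\cO,\mu)$ of the operator $\varphi_{|\cO}\mapsto(D\varphi)_{|\cO}$, where $\varphi$ is Lipschitz on $X$. (Every Lipschitz function on $\cO$ is such a restriction.)

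To see that this operator is well defined and closable, let $\varphi_n\to0$ in $L^p(\cO,\mu)$ and $D\varphi_n\to\Psi$ in $L^p(\cO,\mu;H)$. Take $\Phi=u\,\vartheta(G)h$ with $u$ smooth cylindrical, $\vartheta\in C_c^\infty(-\infty,0)$ and $h\in H$. Both $\Phi$ and $\di\Phi$ vanish outside $\cO$, so \eqref{adj} gives $\int_\cO\langle\Psi,\Phi\rangle\,d\mu=-\lim_n\int_\cO\varphi_n\di\Phi\,d\mu=0$. Hence $\Psi=0$.

\section{Continuity of the densities}\label{sec:cont}

Here are the assumptions on $G$. The second one is not used before Lemma \ref{lem:weight}.

\begin{Hypothesis}\label{hyp}
\leavevmode
\begin{enumerate}
\item $G\in W^{2,\infty-}(X,\mu)$.
\item There is $\delta>0$ such that $1/|DG|\in L^q(\cO_\delta,\mu)$ for all $q>1$, where $\cO_\delta=\{|G|<\delta\}$.
\end{enumerate}
\end{Hypothesis}

We fix precise versions of $G$ and $DG$. Then $|DG|$ and $\partial_hG$ are precise too, and by Lemma \ref{lem:precise} no surface integral depends on these choices.

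We begin in $F=\R^m$, where the Gaussian divergence is $\di_\gamma V=\sum_i(\partial_iV_i-z_iV_i)$.

\begin{Lemma}\label{lem:finite}
Let $g\in C^1(F)\cap W^{2,2}(F,\gamma)$ and $0\le\varphi\in C_b^1(F)$. For every $\xi\in\R$,
$$\int_{\{g=\xi\}}\varphi\,|\nabla g|\,d\theta^F=\int_{\{g<\xi\}}\di_\gamma(\varphi\nabla g)\,d\gamma .$$
\end{Lemma}

\begin{proof}
In the open set $U=\{\nabla g\ne0\}$, the level set $\{g=\xi\}$ is a $C^1$ hypersurface which bounds $\{g<\xi\}$ and has outer normal $\nabla g/|\nabla g|$. So the Gauss--Green formula holds for $C^1$ fields with compact support in $U$ and, by mollification, for continuous $W^{1,1}$ fields with compact support in $U$.

Take a smooth nondecreasing $\beta$ with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$, and set
$$\chi_\eps(z)=\beta\big(|\nabla g(z)|/\eps\big)\,\big(1-\beta(\eps|z|)\big).$$
This function has compact support in $U$ and increases to $\one_U$ as $\eps\downarrow0$. The Gauss--Green formula for $\chi_\eps\varphi\nabla g$, multiplied by the Gaussian density, reads
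$$\int_{\{g=\xi\}}\chi_\eps\varphi\,|\nabla g|\,d\theta^F
=\int_{\{g<\xi\}}\chi_\eps\di_\gamma(\varphi\nabla g)\,d\gamma
+\int_{\{g<\xi\}}\varphi\,\nabla\chi_\eps\cdot\nabla g\,d\gamma .$$
The last integral tends to $0$, because
$$|\nabla\chi_\eps|\,|\nabla g|\le\|\beta'\|_\infty\big(2|\nabla^2g|\,\one_{\{0<|\nabla g|\le2\eps\}}+\eps|\nabla g|\big).$$
Since $\nabla^2g=0$ a.e.\ on $\{\nabla g=0\}$, the integrable function $\di_\gamma(\varphi\nabla g)$ vanishes a.e.\ outside $U$. The claim follows by monotone convergence on the left and dominated convergence on the right.
\end{proof}

The next proposition is the main step of the paper.

\begin{Proposition}\label{prop:key}
Assume Hypothesis \ref{hyp}(1), and let $\cF$ be an admissible family. For every $\xi\in\R$ and every precise $\varphi\in W^{1,p}(X,\mu)$, $p>1$, we have $\varphi|DG|\in L^1(\Sigma_\xi,\rho_\cF)$ and
\begin{equation}\label{key}
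\int_{\Sigma_\xi}\varphi\,|DG|\,d\rho_\cF=\int_{\{G<\xi\}}\di(\varphi\,DG)\,d\mu .
\end{equation}
\end{Proposition}

\begin{proof}
In the first two steps $\varphi$ is smooth, cylindrical and nonnegative.

\medskip
\noindent\emph{Step 1.} We show that for each subspace $F\subset H$ of finite dimension $m$,
\begin{equation}\label{keyF}
\int_{\Sigma_\xi}\varphi\,|P_FDG|\,d\rho^F=\int_{\{G<\xi\}}\di(\varphi\,P_FDG)\,d\mu .
\end{equation}
Let $q=m+2$, and choose smooth cylindrical $G_n$ with $\sum_n\|G_n-G\|_{2,q}^q<\infty$. By Lemma \ref{lem:precise} we may assume that $G_n\to G$ and $DG_n\to DG$ outside a Borel set $Z$ with $\rho(Z)=0$. By Fubini's theorem and \eqref{rhoF}, for $\mu_F$-a.e.\ $y$ we have
$$\sum_n\int_F\sum_{j=0}^2|D^jG_n-D^jG|^q(y+z)\,\gamma(dz)<\infty,\qquad\theta^F(\{z:\ y+z\in Z\})=0 .$$
For such $y$, the functions $G_n(y+\cdot)$ converge in $W^{2,q}(F,\gamma)$ to some $g_y$. Since $q>m$, they also converge in $C^1_{loc}(F)$, by Morrey's embedding. It follows that
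$$g_y=G(y+\cdot),\qquad\nabla g_y=P_FDG(y+\cdot)\qquad\text{both $\gamma$-a.e.\ and $\theta^F$-a.e.},$$
and that $\partial_{ii}g_y=\partial_{f_i}\partial_{f_i}G(y+\cdot)$ $\gamma$-a.e. Recall that
$$\di(\varphi P_FDG)=\sum_{i=1}^m\big(\partial_{f_i}(\varphi\,\partial_{f_i}G)-\hat f_i\,\varphi\,\partial_{f_i}G\big),$$
and that $\hat f_i(y+z)=z_i$ for a.e.\ $(y,z)$. So, for a.e.\ $y$, Lemma \ref{lem:finite} applied to $g_y$ and $\varphi(y+\cdot)$ gives
$$\int_F\big(\one_{\Sigma_\xi}\varphi\,|P_FDG|\big)(y+z)\,\theta^F(dz)
=\int_F\big(\one_{\{G<\xi\}}\di(\varphi P_FDG)\big)(y+z)\,\gamma(dz).$$
Integrating with respect to $\mu_F$ we get \eqref{keyF}.

\medskip
\noindent\emph{Step 2.} Given $F\in\cF$, choose a sequence $F=F_1\subset F_2\subset\cdots$ in $\cF$ with dense union, and write $P_n=P_{F_n}$. By \eqref{mono} and \eqref{keyF},
$$\int_{\Sigma_\xi}\varphi\,|P_nDG|\,d\rho^F\le\int_{\{G<\xi\}}\di(\varphi\,P_nDG)\,d\mu\le\int_{\Sigma_\xi}\varphi\,|DG|\,d\rho_\cF .$$
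As $n\to\infty$, $|P_nDG|$ increases to $|DG|$ at every point, and $\varphi P_nDG\to\varphi DG$ in $W^{1,2}(X,\mu;H)$ by dominated convergence. Therefore
$$\int_{\Sigma_\xi}\varphi\,|DG|\,d\rho^F\le\int_{\{G<\xi\}}\di(\varphi\,DG)\,d\mu\le\int_{\Sigma_\xi}\varphi\,|DG|\,d\rho_\cF .$$
Taking the supremum over $F\in\cF$ and using \eqref{sup}, we obtain \eqref{key}.

\medskip
\noindent\emph{Step 3.} By linearity, \eqref{key} holds for smooth cylindrical $\varphi$ of any sign. Applying it to $(\varphi^2+\eps)^{1/2}$ and letting $\eps\to0$, we find
$$\int_{\Sigma_\xi}|\varphi|\,|DG|\,d\rho_\cF\le\int_X\big(|\varphi|\,|LG|+|D\varphi|\,|DG|\big)\,d\mu\le C\|\varphi\|_{1,p}.$$
Now let $\varphi\in W^{1,p}(X,\mu)$ be precise, and let $\varphi_n$ be smooth cylindrical with $\varphi_n\to\varphi$ in $W^{1,p}(X,\mu)$. By this estimate $\varphi_n|DG|$ converges in $L^1(\Sigma_\xi,\rho_\cF)$, and by Lemma \ref{lem:precise} the limit is $\varphi|DG|$. Since $\di(\varphi_nDG)\to\di(\varphi DG)$ in $L^1(X,\mu)$, formula \eqref{key} passes to the limit.
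\end{proof}

From now on both parts of Hypothesis \ref{hyp} are in force. The second part allows us to divide by $|DG|$.

\begin{Lemma}\label{lem:weight}
For $\eta\in C_c^\infty(-\delta,\delta)$ let $w=\eta(G)/|DG|$ in $\cO_\delta$ and $w=0$ elsewhere. Then $w\in W^{1,\infty-}(X,\mu)$, and any precise version of $w$ satisfies $w|DG|=\eta(G)$ $\rho$-a.e. In particular, $DG\ne0$ $\rho$-a.e.\ on $\Sigma_\xi$ for $|\xi|<\delta$.
\end{Lemma}

\begin{proof}
The functions $w_\eps=\eta(G)(\eps+|DG|^2)^{-1/2}$ belong to $W^{1,\infty-}(X,\mu)$, and
$$Dw_\eps=\frac{\eta'(G)\,DG}{(\eps+|DG|^2)^{1/2}}-\frac{\eta(G)\,D^2G\,DG}{(\eps+|DG|^2)^{3/2}} .$$
As $\eps\to0$, both $w_\eps$ and $Dw_\eps$ converge $\mu$-a.e. They are dominated by a multiple of $(1+|DG|^{-1}+|D^2G|\,|DG|^{-2})\one_{\cO_\delta}$, which lies in every $L^q(X,\mu)$, $q<\infty$. Hence $w\in W^{1,\infty-}(X,\mu)$. Now $w|DG|$ and $\eta(G)$ are precise versions of the same Sobolev function, so they agree $\rho$-a.e. For the last assertion take $\eta(\xi)=1$.
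\end{proof}

\begin{Lemma}\label{lem:density}
Let $\Phi\in W^{1,p}(X,\mu;H)$, $p>1$. The function
$$a_\Phi(\xi)=\int_{\{G<\xi\}}\di\Phi\,d\mu$$
is continuous in $(-\delta,\delta)$, and it is a density of the image of $\langle\Phi,DG\rangle\mu$ under $G$.
\end{Lemma}

\begin{proof}
If $|\xi|<\delta$, then $\mu(\Sigma_\xi)=0$, since $DG=0$ $\mu$-a.e.\ on $\Sigma_\xi$ while $DG\ne0$ $\mu$-a.e.\ in $\cO_\delta$. This gives the continuity. For $f\in C_c^\infty(\R)$ put $\vartheta(s)=\int_s^\infty f(\xi)\,d\xi$. By Fubini's theorem and \eqref{adj},
\[\int_\R f(\xi)\,a_\Phi(\xi)\,d\xi=\int_X\vartheta(G)\di\Phi\,d\mu=\int_Xf(G)\,\langle\Phi,DG\rangle\,d\mu .\qedhere\]
\end{proof}

We can now prove the continuity theorem, \cite[Thm.~3.8]{CL}, together with \cite[Cor.~3.6]{CL}.

\begin{Theorem}\label{thm:cont}
Let $\varphi\in W^{1,p}(X,\mu)$ be precise, $p>1$. Then $\varphi/|DG|\in L^1(\Sigma_\xi,\rho)$ for every $\xi\in(-\delta,\delta)$. The function
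$$q_\varphi(\xi)=\int_{\Sigma_\xi}\frac{\varphi}{|DG|}\,d\rho$$
is continuous in $(-\delta,\delta)$, and there it is a density of the image of $\varphi\mu$ under $G$. Moreover, $\rho_\cF=\rho$ on $\Sigma_\xi$ for every admissible family $\cF$ and every $\xi\in(-\delta,\delta)$.
\end{Theorem}

\begin{proof}
Let $J$ be an open interval with closure in $(-\delta,\delta)$, and let $w$ be the precise function of Lemma \ref{lem:weight} with $\eta=1$ on $J$. Then $w^2\varphi$ is a precise element of $W^{1,r}(X,\mu)$ for $1<r<p$, and for each $\xi\in J$ we have $w^2\varphi|DG|=\varphi/|DG|$ $\rho$-a.e.\ on $\Sigma_\xi$. Proposition \ref{prop:key} gives the integrability, and
\begin{equation}\label{qa}
q_\varphi(\xi)=a_\Phi(\xi)\quad\text{for all }\xi\in J,\qquad\text{where }\Phi=w^2\varphi\,DG .
\end{equation}
Since $\langle\Phi,DG\rangle=\varphi$ $\mu$-a.e.\ in $G^{-1}(J)$, Lemma \ref{lem:density} shows that $q_\varphi$ is continuous and is the required density in $J$. As $J$ is arbitrary, the same holds in $(-\delta,\delta)$.

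Finally, by \eqref{key} with $\varphi=1$, the measures $|DG|\rho_\cF\le|DG|\rho$ give the same finite mass to $\Sigma_\xi$, so they coincide on it. Since $DG\ne0$ $\rho$-a.e.\ on $\Sigma_\xi$, so do $\rho_\cF$ and $\rho$.
\end{proof}

\begin{Remark}
By \eqref{qa}, for $-\delta<a<b<\delta$ we have $q_\varphi(b)-q_\varphi(a)=\int_{\{a\le G<b\}}\varphi_1\,d\mu$, where
$$\varphi_1=\Big(\frac{LG}{|DG|^2}-\frac{2\langle D^2G\,DG,DG\rangle}{|DG|^4}\Big)\varphi+\frac{\langle D\varphi,DG\rangle}{|DG|^2}\in L^1(\cO_\delta,\mu).$$
The law of $G$ has the density $q_1$ in $(-\delta,\delta)$. Hence $q_\varphi$ is absolutely continuous, and H\"older's inequality gives $\|q_\varphi\|_{W^{1,1}(-\delta,\delta)}\le C\|\varphi\|_{1,p}$.
\end{Remark}

\section{Traces and integration by parts}\label{sec:traces}

Hypothesis \ref{hyp} is assumed in the whole section. By Lemma \ref{lem:weight}, the normal $\nu=DG/|DG|$ is defined $\rho$-a.e.\ on $\Sigma_\xi$ for $|\xi|<\delta$. We first extend \eqref{key} to arbitrary vector fields.

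\begin{Proposition}\label{prop:div}
Let $\Phi\in W^{1,p}(X,\mu;H)$ be precise, $p>1$. For $|\xi|<\delta$ we have $\langle\Phi,\nu\rangle\in L^1(\Sigma_\xi,\rho)$ and
\begin{equation}\label{divthm}
\int_{\{G<\xi\}}\di\Phi\,d\mu=\int_{\Sigma_\xi}\langle\Phi,\nu\rangle\,d\rho .
\end{equation}
\end{Proposition}

\begin{proof}
The function $\psi=\langle\Phi,DG\rangle$ is a precise element of $W^{1,r}(X,\mu)$ for $1<r<p$. The two sides of \eqref{divthm} are $a_\Phi(\xi)$ and $q_\psi(\xi)$. By Lemma \ref{lem:density} and Theorem \ref{thm:cont}, these are continuous densities of the same measure in $(-\delta,\delta)$, so they agree at every point.
\end{proof}

\begin{Theorem}\label{thm:trace}
Let $p>1$. There is a unique linear operator $\Tr$ which maps $W^{1,p}(\cO,\mu)$ boundedly into $L^q(\Sigma,\rho)$ for every $q\in[1,p)$ and satisfies $\Tr(\varphi_{|\cO})=\varphi_{|\Sigma}$ for Lipschitz $\varphi:X\to\R$. The last equality holds for all precise $\varphi\in W^{1,p}(X,\mu)$. For $\varphi\in W^{1,p}(\cO,\mu)$ and $h\in H$,
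\begin{equation}\label{parts}
\int_{\cO}(\partial_h\varphi-\hat h\varphi)\,d\mu=\int_\Sigma\Tr\varphi\,\langle h,\nu\rangle\,d\rho .
\end{equation}
Moreover, for $q\in[1,p)$ and every precise $N\in W^{1,\infty-}(X,\mu;H)$,
\begin{equation}\label{power}
\int_\Sigma|\Tr\varphi|^q\,\langle N,\nu\rangle\,d\rho=\int_\cO\Big(q|\varphi|^{q-2}\varphi\,\langle D\varphi,N\rangle+|\varphi|^q\di N\Big)\,d\mu ,
\end{equation}
where $|\varphi|^{q-2}\varphi$ is understood as $0$ on $\{\varphi=0\}$.
\end{Theorem}

\begin{proof}
Let $\varphi$ be Lipschitz on $X$. Proposition \ref{prop:div}, applied to $\varphi h$ and to $|\varphi|^qN$, gives \eqref{parts} and, for every $q>1$, \eqref{power}, with $\varphi_{|\Sigma}$ in place of $\Tr\varphi$. Choose $N=w\,DG$, with $w$ as in Lemma \ref{lem:weight} and $\eta(0)=1$. Then $\langle N,\nu\rangle=1$ $\rho$-a.e.\ on $\Sigma$. For $1<q<p$ and $s=p/(p-q)$, H\"older's inequality yields
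$$\int_\Sigma|\varphi|^q\,d\rho\le\big(q\|N\|_{L^s(\cO,\mu;H)}+\|\di N\|_{L^s(\cO,\mu)}\big)\,\|\varphi\|^q_{W^{1,p}(\cO,\mu)} .$$
Taking $\varphi=1$ we see that $\rho(\Sigma)<\infty$, so such a bound holds for $q=1$ as well. Thus $\varphi_{|\cO}\mapsto\varphi_{|\Sigma}$ is well defined and extends uniquely to $W^{1,p}(\cO,\mu)$, and \eqref{parts} extends by continuity.

If $\varphi\in W^{1,p}(X,\mu)$ is precise, approximate it in $W^{1,p}(X,\mu)$ by smooth cylindrical functions. Their restrictions to $\Sigma$ converge to $\Tr(\varphi_{|\cO})$ in $L^1(\Sigma,\rho)$, and along a subsequence they converge to $\varphi$ $\rho$-a.e., by Lemma \ref{lem:precise}. Hence $\Tr(\varphi_{|\cO})=\varphi_{|\Sigma}$.

In particular, for any $N$ as in the statement, $|N|\in L^s(\Sigma,\rho)$ for all $s<\infty$. By H\"older's inequality both sides of \eqref{power} are then continuous functions of $\varphi\in W^{1,p}(\cO,\mu)$ when $1<q<p$, so \eqref{power} extends from the Lipschitz functions. The case $q=1$ follows by dominated convergence as $q\downarrow1$.
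\end{proof}

Suitable choices of $N$ give the sufficient conditions of \cite[Cor.~4.2, Lemma 4.6]{CL} for $q=p$. Where $DG\ne0$, denote the pointwise Gaussian divergence of $\nu$ by
$$\kappa=\frac{LG}{|DG|}-\frac{\langle D^2G\,DG,DG\rangle}{|DG|^3}.$$

\begin{Corollary}\label{cor:end}
The trace is bounded from $W^{1,p}(\cO,\mu)$ to $L^p(\Sigma,\rho)$ for every $p>1$ in each of the following cases, where $S=\{-\delta'<G<0\}$ for some $\delta'\in(0,\delta]$.
\begin{itemize}
\item[(i)] $|DG|$ and $LG$ are essentially bounded above in $S$, and $|DG|\ge c>0$ $\rho$-a.e.\ on $\Sigma$.
\item[(ii)] $|DG|$ and $\kappa$ are essentially bounded above in $S$.
\item[(iii)] $\nu$ agrees a.e.\ in $\cO$ with a field in $W^{1,\infty-}(X,\mu;H)$ whose divergence is essentially bounded above in $\cO$.
\end{itemize}
\end{Corollary}

\begin{proof}
For Lipschitz $\varphi$, formula \eqref{power} holds with $q=p$. So it suffices to find $N$ such that $|N|$ and $\di N$ are essentially bounded above in $\cO$, and $\langle N,\nu\rangle$ has a positive lower bound $\rho$-a.e.\ on $\Sigma$. Let $\eta\in C_c^\infty(-\delta',\delta')$ be nonnegative with $\eta(0)=1$. In case (i) take $N=\eta(G)DG$, whose divergence is $\eta(G)LG+\eta'(G)|DG|^2$. In case (ii) take $N=w\,DG$, whose divergence is $\eta(G)\kappa+\eta'(G)|DG|$. In case (iii) take a precise version $N$ of the given field. The functions $\langle N,DG\rangle$ and $|DG|$ agree a.e.\ in $\cO$, so they have the same trace, and $\langle N,\nu\rangle=1$ $\rho$-a.e.\ on $\Sigma$.
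\end{proof}

\begin{Remark}\label{rem:global}
With $N=DG$, \eqref{power} is the first of the two identities for $|\varphi|^q$ in \cite[Prop.~4.1]{CL}. The second one is \eqref{power} with $N=\nu$ in $\cO$. It requires a Sobolev extension of $\nu_{|\cO}$, as in (iii). Such an extension exists, with divergence $\kappa$ in $\cO$, if $1/|DG|\in L^q(\cO,\mu)$ for all $q>1$: repeat the proof of Lemma \ref{lem:weight} with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[\delta/2,\infty)$. In \cite{CL} this second identity and criterion (iii) are stated without mention of the Sobolev regularity of $\nu$ in $\cO$, which is used in their proof. It cannot be omitted if $\di\nu$ is read as the pointwise divergence $\kappa$; see \S\ref{ex:thin}.
\end{Remark}

\section{Examples}\label{sec:ex}

In both examples $X=H=\R^2$ and $\mu$ is the standard Gaussian measure, so that $\rho=\theta^{\R^2}$.

\subsection{A critical level}

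Let $G(x)=x_1x_2$. The set $\Sigma$ is the union of the two axes, and Hypothesis \ref{hyp}(2) fails. Proposition \ref{prop:key} still applies. Since $LG=-2G$, for $\varphi=1$ it reads
$$\int_\Sigma|x|\,d\rho=-2\int_{\{x_1x_2<0\}}x_1x_2\,d\mu ,$$
and indeed both sides equal $2/\pi$. On the other hand, $q_1(0)=\int_\Sigma|x|^{-1}d\rho=\infty$. So Theorem \ref{thm:cont}, unlike \eqref{key}, needs a nondegeneracy assumption.

\subsection{A thin domain}\label{ex:thin}

Let $G(x)=x_1^2\cosh^2x_2-1$, so that $\cO=\{|x_1|<1/\cosh x_2\}$ and
$$DG=2x_1\cosh^2x_2\,(1,s),\qquad s=x_1\tanh x_2 .$$
Hypothesis \ref{hyp} holds with $\delta=1/2$, because $|DG|\ge\sqrt2$ in $\cO_{1/2}$. Off the line $x_1=0$ we have $\nu=\sign(x_1)(1,s)/\sqrt{1+s^2}$. In $\cO$ the gradient of $s$ is bounded and $|x\cdot\nu|\le(1+|x_2|)/\cosh x_2$, so $\kappa$ is bounded.

Let $\varphi_\lambda(x)=e^{\lambda x_2}$ with $\lambda>0$. The set $\Sigma$ consists of two graphs over the $x_2$ axis, contained in $\{|x_1|\le1\}$, and the section of $\cO$ at height $x_2$ has length at most $4e^{-x_2}$. Therefore, with constants $c,C>0$ independent of $\lambda$,
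$$\int_\Sigma\varphi_\lambda^p\,d\rho\ge c\,e^{p^2\lambda^2/2},\qquad
\|\varphi_\lambda\|^p_{W^{1,p}(\cO,\mu)}\le C(1+\lambda^p)\,e^{(p\lambda-1)^2/2}.$$
Letting $\lambda\to\infty$ we see that the trace is not bounded from $W^{1,p}(\cO,\mu)$ to $L^p(\Sigma,\rho)$. Thus the range $q<p$ in Theorem \ref{thm:trace} cannot be enlarged under Hypothesis \ref{hyp} alone, even when $\kappa$ is bounded in $\cO$.

\end{document}
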